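\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\rtri}{\mathbb{R}^3}
\newcommand{\de}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bO}{\boldsymbol{\mathcal{O}}}
\newcommand{\bnul}{\mathbf{0}}
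\newcommand{\BB}{\mathcal{B}}
\newcommand{\Rey}{\mathcal{R}}
\newcommand{\We}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dilute Oldroyd-B flow past an obstacle]{On the 3D steady flow of a dilute Oldroyd-B fluid past an obstacle at arbitrary Weissenberg number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Oldroyd-B fluid, high Weissenberg number problem, exterior domain, wake, weighted estimates}
\subjclass[2020]{35Q35, 76A10, 76D03}

\begin{abstract}
We consider steady three-dimensional flow of an Oldroyd-B fluid past an obstacle with no restriction on the Weissenberg number $\We$. For a sphere at small or zero Reynolds number we construct a classical solution for every $\We$, provided that the polymer share of the viscosity is at most $c(1+\We)^{-N}$. The solution decays at the rate of the Oseen fundamental solution, without any loss. For a general obstacle and any Reynolds number we show that a nondegenerate Newtonian flow is the dilute limit of Oldroyd-B flows with uniformly bounded conformation tensor if and only if $2\We\Lambda<1$, where $\Lambda$ is its largest Lyapunov exponent.
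\end{abstract}

\maketitle

\section{Introduction}

The steady motion of an incompressible Oldroyd-B fluid is described by
\begin{equation}\label{dim}
\begin{gathered}
\rho(\ve\cdot\nabla)\ve+\nabla p=\mu_s\Delta\ve+\mu_p\dv\bS+\rho\f,\qquad \dv\ve=0,\\
\bS+\tau\bigl[(\ve\cdot\nabla)\bS-\nabla\ve\,\bS-\bS(\nabla\ve)^T\bigr]=2\D(\ve).
\end{gathered}
\end{equation}
Here $\ve$ is the velocity, $(\nabla\ve)_{ij}=\de_jv_i$, $\D(\ve)$ is the symmetric part of $\nabla\ve$, $p$ is the pressure and $\mu_p\bS$ is the polymer stress. The constants $\rho$, $\mu_s$, $\mu_p$ and $\tau$ are the density, the solvent and polymer viscosities and the relaxation time.

The fluid fills a connected domain $\Om=\rtri\setminus\BB$, where $\BB$ is a compact body of size $L$ with smooth boundary. It adheres to $\BB$ and has velocity $U\e_1$ at infinity. The force $\f$ is smooth with bounded support. In terms of the Reynolds number, the Weissenberg number and the polymer share of the viscosity,
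\[
\Rey=\frac{\rho UL}{\mu_s+\mu_p},\qquad \We=\frac{\tau U}{L},\qquad \beta=\frac{\mu_p}{\mu_s+\mu_p},
\]
the dimensionless problem reads
\begin{equation}\label{mom}
\begin{gathered}
-(1-\beta)\Delta\ve+\Rey(\ve\cdot\nabla)\ve+\nabla p=\beta\dv\bS+\f,\qquad\dv\ve=0\quad\text{in }\Om,\\
\ve=\bnul\quad\text{on }\de\Om,\qquad \ve\to\e_1\quad\text{as }|\x|\to\infty,
\end{gathered}
\end{equation}
\begin{equation}\label{con}
\bS+\We\bigl[(\ve\cdot\nabla)\bS-\nabla\ve\,\bS-\bS(\nabla\ve)^T\bigr]=2\D(\ve)\quad\text{in }\Om.
\end{equation}
Creeping flow, $\Rey=0$, is allowed. A \emph{solution} consists of $\ve\in C^1(\Ombar)$ with bounded gradient and a continuous symmetric $\bS$ such that \eqref{mom} holds in distributions, \eqref{con} holds along the trajectories of $\ve$, and the conformation tensor $\A=\I+\We\bS$ is positive definite.

To measure decay we write $\x=(x_1,\x')$ and set
\begin{equation}\label{weight}
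\begin{aligned}
d(\x)&=1+(x_1^+)^{1/2}+x_1^-+|\x'|, & n&=4 &&\text{if }\Rey>0,\\
d(\x)&=1+|\x|, & n&=3 &&\text{if }\Rey=0.
\end{aligned}
\end{equation}
In the first case $d^2$ is comparable to the usual wake weight $(1+|\x|)(1+s(\x))$, where $s(\x)=|\x|-x_1$. For $\alpha\in(0,1)$ let
\[
\|g\|_{k,\alpha;m}=\sup_{\x\in\Om}d(\x)^m\|g\|_{C^{k,\alpha}(\Om\cap B_1(\x))},
\]
and define $\|g\|_{k;m}$ in the same way with $C^k$ in place of $C^{k,\alpha}$. We denote by $V_k$ the Banach space of solenoidal fields which vanish on $\de\Om$ and have finite norm
\[
\|\w\|_{V_k}=\|\w\|_{0;n-2}+\|\nabla\w\|_{k,\alpha;n-1}.
\]
A \emph{Newtonian flow} is a solution $\ve_0$ of \eqref{mom} with $\beta=0$ such that $\nabla\ve_0\in L^2(\Om)$ and $\uu_0=\ve_0-\e_1\in L^6(\Om)$.

The main theorem concerns the sphere.

\begin{theo}\label{main}
Let $\BB$ be the closed unit ball, $\f=\bnul$ and $\alpha=\frac12$. There is $\Rey_0>0$ with the following property. For each $\Rey\in[0,\Rey_0]$ and each integer $k\ge1$ there are a Newtonian flow $\ve_0$ and constants $c,N>0$ such that for \emph{every} $\We>0$ and
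\begin{equation}\label{dilute}
0<\beta\le c\,(1+\We)^{-N}
\end{equation}
the problem \eqref{mom}--\eqref{con} has a classical solution with
\begin{equation}\label{mainest}
\|\ve-\ve_0\|_{V_k}+\beta\|\bS\|_{k,\alpha;n-1}\le c^{-1}\beta(1+\We)^N .
\end{equation}
It is axisymmetric without swirl. It is the only solution with bounded $\bS$ for which $\ve-\ve_0$ lies in a certain ball of $V_k$, centred at the origin and of radius at least $c(1+\We)^{-2}$. In particular, for $\Rey>0$,
\begin{equation}\label{wake}
|\ve(\x)-\e_1|\le\frac{C}{(1+|\x|)(1+s(\x))},\qquad
|\nabla\ve(\x)|+|\bS(\x)|\le\frac{C}{(1+|\x|)^{\frac32}(1+s(\x))^{\frac32}} .
\end{equation}
\end{theo}

\begin{rem}
The polymer is far from equilibrium in these flows. On the wall $\A=\I+2\We\D(\ve)+2\We^2\nabla\ve(\nabla\ve)^T$, which is of order $\We^2$. By \eqref{dilute}, a limiting Weissenberg number for the sphere, if it exists, grows at least like a power of $1/\beta$ as $\beta\to0$. We do not optimize $N$, and we do not decide what happens when $\beta$ is fixed and $\We\to\infty$.
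\end{rem}

For other obstacles and larger Reynolds numbers there can be a threshold, and we determine it exactly. Let $X_t$ be the flow of $\ve$ on $\Ombar$ and let
\[
\Lambda(\ve)=\lim_{t\to\infty}\frac1t\log\sup_{\x\in\Ombar}|\nabla X_t(\x)|,
\]
where $|\cdot|$ is the operator norm. The limit exists by submultiplicativity. We call a Newtonian flow \emph{nondegenerate} if the problem
\[
\mathcal L\w+\nabla q=\bnul,\qquad\text{where }\ \mathcal L\w=-\Delta\w+\Rey(\ve_0\cdot\nabla)\w+\Rey(\w\cdot\nabla)\ve_0,
\]
has no nonzero solenoidal solution which vanishes on $\de\Om$ and satisfies $|\w|\le Cd^{2-n}$, $|\nabla\w|\le Cd^{1-n}$. This always holds for $\Rey=0$.

\begin{theo}\label{general}
Let $\BB$, $\f$, $\Rey\ge0$ and $\We>0$ be arbitrary and let $\ve_0$ be a Newtonian flow.

\textup{(i)} Let $\ve_0$ be nondegenerate and $2\We\Lambda(\ve_0)<1$. Then there are $\alpha\in(0,1)$ and $\beta_0,C>0$ such that for $0<\beta\le\beta_0$ the problem \eqref{mom}--\eqref{con} has a solution with
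\[
\|\ve-\ve_0\|_{V_0}\le C\beta,\qquad\|\bS\|_{0,\alpha;n-1}\le C .
\]
If $\Lambda(\ve_0)=0$, the index $0$ may be replaced by any $k\geq1$, with $\beta_0$ and $C$ depending on $k$.

\textup{(ii)} Conversely, let $(\ve_j,\bS_j)$ be solutions with $\beta=\beta_j\to0$ such that $|\A_j|\le M$ and $\ve_j\to\ve_0$ locally uniformly in $\Ombar$. Then $2\We\Lambda(\ve_0)\le1-1/M$.
\end{theo}

In two important cases the threshold can be read off from the stagnation points.

\begin{corr}\label{stag}
Let $\ve_0$ be axisymmetric without swirl, or let $\ve_0\cdot\e_1>0$ in $\Om$. Then the number $\Lambda(\ve_0)$ in Theorem \ref{general} equals
\[
\sup\bigl(\{0\}\cup\{\operatorname{Re}\kappa:\ \kappa\text{ is an eigenvalue of }\nabla\ve_0(\x),\ \x\in\Om,\ \ve_0(\x)=\bnul\}\bigr).
\]
If such a flow is nondegenerate and has no stagnation point inside the fluid, part \textup{(i)} therefore applies at every Weissenberg number.
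\end{corr}

The solutions are fixed points of an operator
\begin{equation}\label{mapping}
\M:\w\mapsto\bS\mapsto\widetilde\w .
\end{equation}
For given $\w$, the tensor $\bS$ solves the transport equation \eqref{con} with $\ve=\ve_0+\w$. Then $\widetilde\w$ solves the Oseen type problem
\begin{equation}\label{lin}
\mathcal L\widetilde\w+\nabla q=-\Rey(\w\cdot\nabla)\w+\beta\dv\bigl(\bS-2\D(\ve)\bigr),\qquad\widetilde\w\in V_k .
\end{equation}

This plan comes from the work of Konieczny and Kreml \cite{KK} on second grade fluids with small $\Rey$ and $\We$. Their point is that the stress contains a term linear in the highest derivative of the velocity, so the Oseen problem and the transport equation have to be estimated in the same anisotropic weight with no loss. They achieve this in $L^p$ by a theorem of Koch \cite{Koch}, at the price of an $\ep$ in the pointwise decay. We obtain a lossless estimate in weighted H\"older norms, using that $\bS-2\D(\ve)$ is a divergence up to quadratic terms.

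Existence of steady viscoelastic flows goes back to Renardy \cite{Re85}, who treated slow flows; see \cite{Ch} for integral models. For exterior domains see Novotn\'y, Sequeira and Videman \cite{NSV} and Arada and Sequeira \cite{AS}. Novotn\'y and Pokorn\'y \cite{NP} obtained the wake for a related class of fluids by moving the linear elastic term into the Oseen operator. To our knowledge, all earlier existence theorems for Oldroyd-B flow past an obstacle require small data, hence small $\We$ in the present scaling.

Whether steady flow past a sphere or a cylinder persists for large $\We$ is a long-standing question, raised by the breakdown of computations; see \cite{OP,RT}. A limiting Weissenberg number for a sphere in a tube was proposed in \cite{ZPT}, and the breakdown for a cylinder in a very dilute solution is examined in \cite{BPP}. The stress produced by a \emph{prescribed} Newtonian flow past a cylinder was analysed asymptotically in \cite{Re00}. For a prescribed velocity, the condition $2\We\Lambda<1$ is the familiar coil--stretch criterion \cite{Lu}, and its effect at stagnation points is discussed in \cite{RH,Re06}. Theorems \ref{main} and \ref{general} concern the coupled problem.

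The usual estimates for the transport equation need $\We\|\nabla\ve\|_\infty$ to be small, since they bound the stretching by $\exp(t\|\nabla\ve\|_\infty)$. We replace this by a bound on the actual stretching. For the sphere we show that it grows only polynomially, in a form which survives perturbation of the velocity. The reason is that the long trajectories stay near the wall, where $\nabla\ve$ is nilpotent.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$ and $\|\cdot\|_{C^k}$, $\|\cdot\|_{C^{k,\alpha}}$ for the unweighted norms on $\Ombar$. The divergence of a tensor acts on its last index. Since $\Om$ is smooth and connected, the distance within $\Ombar$ is comparable to the Euclidean one.

\subsection{Oseen problem. Known results}

Consider, for $\Rey\ge0$,
\begin{equation}\label{oseen}
-\Delta\w+\Rey\de_1\w+\nabla q=\g+\dv\G,\quad\dv\w=0\quad\text{in }\Om,\qquad\w=\bnul\quad\text{on }\de\Om .
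\end{equation}
A weak solution is a distributional solution with $\w\in L^6$ and $\nabla\w\in L^2$. The next theorem is contained in \cite[Chapters V and VII]{Ga}.

\begin{theo}\label{weak}
For $\g\in L^{6/5}$ and $\G\in L^2$ the problem \eqref{oseen} has exactly one weak solution, and $\|\nabla\w\|_2\le C(\|\g\|_{6/5}+\|\G\|_2)$. If $\g=\bnul$ and $0<\Rey\le1$, then also $\Rey^{1/4}\|\w\|_4\le C\|\G\|_2$. The constants do not depend on $\Rey$.
\end{theo}

We use the local Schauder estimates for the Stokes system, in which $\Rey\de_1\w$ is a term of lower order; see \cite{GM} and \cite[Chapter IV]{Ga}. If $B_2(\x)\subset\Om$ and $\mathbf c$ is a constant vector, then
\begin{equation}\label{int}
\|\nabla\w\|_{C^{k,\alpha}(B_1(\x))}\le C\bigl(\|\w-\mathbf c\|_{L^2(B_2(\x))}+\|\g\|_{C^k(B_2(\x))}+\|\G\|_{C^{k,\alpha}(B_2(\x))}\bigr).
\end{equation}
For a ball $B\supset\BB$ and a suitable normalization of $q$,
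\begin{equation}\label{bdry}
\|\w\|_{C^{k+1,\alpha}(\Om\cap B)}+\|q\|_{C^{k,\alpha}(\Om\cap B)}\le C\bigl(\|\nabla\w\|_2+\|\g\|_{C^k}+\|\G\|_{C^{k,\alpha}}\bigr).
\end{equation}

Let $\bO$ be the fundamental tensor of \eqref{oseen}. Near the origin $|\bO|\le C|\x|^{-1}$ and $|\nabla\bO|\le C|\x|^{-2}$. Moreover (see \cite{Ga,KNP})
\begin{equation}\label{fund}
|\nabla^j\bO(\x)|\le Cd(\x)^{2-n-j}\qquad\text{for }|\x|\ge1,\ 0\le j\le3 .
\end{equation}

The following result is classical for $\Rey=0$ and is due to Finn \cite{Fi} and Babenko \cite{Ba} for $\Rey>0$; see \cite[Chapters V and X]{Ga}.

\begin{theo}\label{newt}
Every Newtonian flow is smooth in $\Ombar$ and satisfies $|\uu_0|\le Cd^{2-n}$ and $|\nabla\uu_0|\le Cd^{1-n}$.
\end{theo}

Repeated use of \eqref{int} with $\mathbf c=\uu_0(\x)$ then gives $\|\nabla\uu_0\|_{k,\alpha;n-1}<\infty$ for all $k$ and $\alpha$.

\subsection{Estimates in weighted spaces}

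It follows directly from \eqref{weight} that
\begin{equation}\label{dprop}
d(\x+\y)\le d(\x)+d(\y),\qquad d(\x+\y)\le C(1+|\y|)d(\x),\qquad|\{d\le\varrho\}|\le C\varrho^n .
\end{equation}
In particular $d^{-b}$ is integrable for $b>n$. We need two convolution inequalities:
\begin{align}
d^{-a}*d^{-b}&\le Cd^{-a}&&\text{if }0\le a\le b\text{ and }b>n,\label{c1}\\
d^{-a}*d^{-a}&\le Cd^{\,n-2a}&&\text{if }a<n<2a.\label{c2}
\end{align}
To see them, put $\z=\x-\y$. Inequality \eqref{c1} follows from
\[
d(\x)^ad(\z)^{-a}d(\y)^{-b}\le C\bigl(d(\y)^{-b}+d(\z)^{-a}d(\y)^{a-b}\bigr)\le C\bigl(d(\y)^{-b}+d(\z)^{-b}\bigr).
\]
For \eqref{c2} it suffices by symmetry to integrate over $d(\y)\le d(\z)$. There $d(\z)\ge\max\{d(\y),d(\x)/2\}$, and we sum over the sets $2^j\le d(\y)<2^{j+1}$.

The next theorem takes the place of Koch's estimate. Functions on $\Om$ are extended by zero to $\rtri$.

\begin{theo}\label{lossless}
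Let $k\ge0$ and $\alpha\in(0,1)$. Assume that $\G=\dv\bH+\Q$ in the sense of distributions on $\rtri$, and that
\[
\NN=\|\g\|_{k;n+\frac12}+\|\G\|_{k,\alpha;n-1}+\|\bH\|_{0;n-1}+\|\Q\|_{0;n}<\infty .
\]
Then the weak solution of \eqref{oseen} belongs to $V_k$ and $\|\w\|_{V_k}\le C\NN$.
\end{theo}

\begin{proof}
We have $\|\g\|_{6/5}+\|\G\|_2\le C\NN$. Theorem \ref{weak} and \eqref{bdry} therefore give the required bound on every fixed bounded part of $\Om$. The extended field $\w$ is solenoidal and solves the Oseen system in $\rtri$ with right-hand side $\g+\dv\G+\boldsymbol\sigma\dd S$. Here $\boldsymbol\sigma$ is, up to sign, the normal component of $\nabla\w-q\I+\G$ on $\de\Om$, so $|\boldsymbol\sigma|\le C\NN$. We claim that
\begin{equation}\label{rep}
\w=\bO*\g+\nabla\bO*\G+\bO*(\boldsymbol\sigma\dd S).
\end{equation}
By \eqref{fund}, \eqref{c1} and \eqref{c2} with $a=n-1$, the right-hand side is bounded by $C\NN d^{2-n}$. The difference of the two sides lies in $L^6(\rtri)$ and solves the homogeneous Oseen system. Its Fourier transform is supported at the origin, so it vanishes. This proves \eqref{rep} and $\|\w\|_{0;n-2}\le C\NN$.

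Now let $|\x|$ be large and $|\y|\le2$. We estimate $\w(\x+\y)-\w(\x)$ from \eqref{rep}. The kernel $\bO(\cdot+\y)-\bO$ is bounded in $L^1(B_4)$ and is at most $Cd^{1-n}$ outside $B_4$. By \eqref{c1}, the terms with $\g$ and $\boldsymbol\sigma$ contribute at most $C\NN d(\x)^{1-n}$.

Choose a smooth cut-off $\chi$ which equals one on $B_4$ and is supported in $B_8$. Split $\nabla\bO(\cdot+\y)-\nabla\bO=K_1+K_2$, where $K_1$ is the product of this kernel with $\chi$. Then $K_1$ has fixed support and is bounded in $L^1$, so $|K_1*\G|\le C\NN d^{1-n}$. The kernel $K_2$ is smooth, with $|K_2|\le Cd^{-n}$ and $|\nabla K_2|\le Cd^{-n-1}$. Hence
\[
|K_2*\G|=|\nabla K_2*\bH+K_2*\Q|\le C\NN\bigl(d^{-n-1}*d^{1-n}+d^{-n}*d^{-n}\bigr)\le C\NN d^{1-n},
\]
by \eqref{c1} and by \eqref{c2} with $a=n-\frac12$. Thus $|\w-\w(\x)|\le C\NN d(\x)^{1-n}$ in $B_2(\x)$, and \eqref{int} with $\mathbf c=\w(\x)$ completes the proof.
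\end{proof}

\begin{corr}\label{linearized}
Let $\ve_0$ be nondegenerate and let $\g$, $\G$ be as in Theorem \ref{lossless}. Then $\mathcal L\w+\nabla q=\g+\dv\G$ has exactly one solution $\w\in V_k$, and $\|\w\|_{V_k}\le C\NN$.
\end{corr}

\begin{proof}
For $\Rey=0$ there is nothing to prove, so let $\Rey>0$ and $n=4$. By Theorem \ref{newt},
\[
\|(\uu_0\cdot\nabla)\w+(\w\cdot\nabla)\uu_0\|_{k,\alpha;5}\le C\|\w\|_{V_k}.
\]
Sets bounded in $\|\cdot\|_{k,\alpha;5}$ are precompact in $\|\cdot\|_{k;9/2}$. After inverting the Oseen operator by Theorem \ref{lossless}, the equation takes the form $\w+\mathcal K\w=\w_1$, where $\mathcal K$ is compact on $V_k$ and $\|\w_1\|_{V_k}\le C\NN$. Nondegeneracy and the Fredholm alternative give the assertion.
\end{proof}

\subsection{Transport equation}

Let $\ve\in C^{k+1,\alpha}(\Ombar)$ be solenoidal and vanish on $\de\Om$. Its flow $X_t$ is a group of volume preserving diffeomorphisms of $\Ombar$. Assume that for some $\Gamma\ge1$ and $\lambda>0$
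\begin{equation}\label{growth}
|\nabla X_t(\x)|\le\Gamma e^{\lambda t}\qquad\text{for }t\ge0,\ \x\in\Ombar .
\end{equation}
Put $Y_t=X_{-t}$ and $\F_t=(\nabla Y_t)^{-1}=(\nabla X_t)\circ Y_t$, and consider
\begin{equation}\label{trans}
\Z+\We\bigl[(\ve\cdot\nabla)\Z-\nabla\ve\,\Z-\Z(\nabla\ve)^T\bigr]=\G .
\end{equation}
Along the trajectory through $\x$, with $\Phi(t)=\nabla X_t(\x)$, this equation says that
\[
\Bigl(1+\We\frac{\mathrm d}{\mathrm dt}\Bigr)\bigl(\Phi^{-1}\Z\Phi^{-T}\bigr)=\Phi^{-1}\G\Phi^{-T}.
\]
Since $\Phi(-t)^{-1}=\F_t(\x)$, it follows that for $2\lambda\We<1$ and bounded continuous $\G$ there is exactly one bounded solution, namely
\begin{equation}\label{formula}
\Z=\TT_\ve\G=\frac1\We\int_0^\infty e^{-t/\We}\,\F_t\,(\G\circ Y_t)\,\F_t^T\dd t .
\end{equation}
If $\bS=\TT_\ve(2\D(\ve))$, then $\A=\I+\We\bS$ solves \eqref{trans} with $\G=\I$. Hence $\A=\TT_\ve\I$ is positive definite.

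\begin{theo}\label{transport}
Let $\ve$ be as above, $\|\ve\|_{C^{k+1,\alpha}}\le V$ and $0\le m\le3$.

\textup{(i)} If $k=0$ and $(2+6\alpha)\lambda\We<1$, then $\|\TT_\ve\G\|_{0,\alpha;m}\le P\|\G\|_{0,\alpha;m}$, where $P$ depends only on $\Om,\alpha,V,\Gamma,\lambda,\We$.

\textup{(ii)} There is $N_k\ge2$, depending only on $k$, such that $2N_k\lambda\We\le1$ implies
\[
\|\TT_\ve\G\|_{j,\alpha;m}\le C\bigl(\Gamma(1+\We)\bigr)^{N_k}\|\G\|_{j,\alpha;m},\qquad0\le j\le k,
\]
where $C$ depends only on $\Om,k,\alpha,V$.
\end{theo}

\begin{proof}
Write $E=E(t)=\Gamma(1+t)e^{\lambda t}$. A $3\times3$ matrix with determinant one satisfies $|\F^{-1}|\le|\F|^2$. Therefore
\[
|\F_t|\le E,\qquad|\nabla Y_t|\le E^2,\qquad|Y_t\x-Y_t\y|\le CE^2|\x-\y| .
\]
Since $|Y_t\x-\x|\le Vt$, \eqref{dprop} gives $d(\x)\le C(1+t)d(Y_t\x)$. Consequently
\begin{equation}\label{comp}
\|\G\circ Y_t\|_{0,\alpha;m}\le C(1+t)^mE^{2\alpha}\|\G\|_{0,\alpha;m}.
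\end{equation}
Let $U_\x(t_2,t_1)=\nabla X_{t_2-t_1}(X_{t_1}\x)$ be the propagator of the linearized flow along the trajectory through $\x$. By Duhamel's formula,
\[
\F_t(\x)-\F_t(\y)=\int_{-t}^0U_\x(0,t')\bigl[\nabla\ve(X_{t'}\x)-\nabla\ve(X_{t'}\y)\bigr]U_\y(t',-t)\dd t' .
\]
With \eqref{growth} this yields $\|\F_t\|_{C^{0,\alpha}}\le C\Gamma E^{1+2\alpha}$. Together with \eqref{comp} we get
\[
\|\F_t(\G\circ Y_t)\F_t^T\|_{0,\alpha;m}\le C\Gamma^2(1+t)^mE^{2+6\alpha}\|\G\|_{0,\alpha;m},
\]
and (i) follows from \eqref{formula}.

For (ii), note that $\nabla Y_t$ solves $\de_tJ=-(\nabla\ve\circ Y_t)J$. The propagator of this equation from $t'$ to $t\ge t'\ge0$ is bounded by $E(t)^2$. For $2\le i\le k+1$, the derivative $\nabla^iY_t$ solves the same equation with zero initial value and with a source. The source is a sum of products of $\nabla^l\ve\circ Y_t$, $2\le l\le i$, and derivatives of $Y_t$ of order less than $i$. By induction, $|\nabla^iY_t|\le CE^{N'}$ for some $N'=N'(k)$.

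The difference $\nabla^{k+1}Y_t(\x)-\nabla^{k+1}Y_t(\y)$, $|\x-\y|\le1$, solves the equation belonging to $\x$ with a source bounded by $CE^{N''}|\x-\y|^\alpha$. Hence $\|\nabla Y_t\|_{C^{k,\alpha}}$ is bounded by a constant times a power of $E$. The same holds for $\F_t$, which is the adjugate of $\nabla Y_t$. The chain rule and \eqref{comp} now give
\[
\|\F_t(\G\circ Y_t)\F_t^T\|_{j,\alpha;m}\le CE^{N_k}\|\G\|_{j,\alpha;m},\qquad0\le j\le k,
\]
for a suitable $N_k$. Finally, if $2N_k\lambda\We\le1$, then
\[
\frac1\We\int_0^\infty e^{-t/\We}E^{N_k}\dd t\le\frac{\Gamma^{N_k}}\We\int_0^\infty e^{-t/(2\We)}(1+t)^{N_k}\dd t\le C\bigl(\Gamma(1+\We)\bigr)^{N_k}.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{main}}

\subsection{Existence of solution}

We first reduce existence to a bound on the transport operator. This step is valid for every obstacle. Let $\mathcal V_\delta$ be the closed ball in $V_k$ with centre at the origin and radius $\delta$.

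\begin{theo}\label{fixed}
Let $\ve_0$ be a nondegenerate Newtonian flow, $k\ge0$ and $\alpha\in(0,1)$. There is $C_1\ge1$, independent of $\We$ and $\beta$, with the following property. Let $0<\delta\le1/(4C_1)$ and $P\ge1$. Assume that all $\ve\in\ve_0+\mathcal V_\delta$ satisfy \eqref{growth} with the same $\Gamma$ and $\lambda$, that $2\lambda\We<1$, and that
\[
\|\TT_\ve\G\|_{j,\alpha;n-1}\le P\|\G\|_{j,\alpha;n-1},\qquad0\le j\le k .
\]
If
\begin{equation}\label{small}
4C_1\beta(1+\We)^2P^2\le\delta,
\end{equation}
then \eqref{mom}--\eqref{con} has a solution with $\ve\in\ve_0+\mathcal V_\delta$ and
\[
\|\ve-\ve_0\|_{V_k}\le2C_1\beta(1+\We)P,\qquad\|\bS\|_{k,\alpha;n-1}\le C_1P .
\]
For $k\ge1$ it is the only solution with $\ve\in\ve_0+\mathcal V_\delta$ and bounded $\bS$.
\end{theo}

\begin{proof}
Let $\w\in\mathcal V_\delta$, $\ve=\ve_0+\w$ and $\bS=\TT_\ve(2\D(\ve))$. Then $\|\bS\|_{k,\alpha;n-1}\le CP$ by Theorem \ref{newt}. For $\phi\in C_0^\infty(\rtri)$ the integral $\int_\Om(\phi\bS)\circ X_t\dd\x$ does not depend on $t$. Differentiating it at $t=0$, we see that $\dv(\bS\otimes\ve)$, taken in distributions on $\rtri$, equals the derivative of $\bS$ along the trajectories. Hence \eqref{con} gives, on $\rtri$,
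\[
\bS-2\D(\ve)=\dv(-\We\,\bS\otimes\ve)+\We\bigl(\nabla\ve\,\bS+\bS(\nabla\ve)^T\bigr).
\]
So Corollary \ref{linearized} applies to \eqref{lin} with
\begin{equation}\label{data}
\begin{aligned}
\g&=-\Rey(\w\cdot\nabla)\w,&\G&=\beta\bigl(\bS-2\D(\ve)\bigr),\\
\bH&=-\beta\We\,\bS\otimes\ve,&\Q&=\beta\We\bigl(\nabla\ve\,\bS+\bS(\nabla\ve)^T\bigr).
\end{aligned}
\end{equation}
Indeed, $\Q$ decays like $d^{2-2n}\le d^{-n}$, and $\g$ either vanishes or decays like $d^{-5}$ with $n=4$. Thus $\M$ is well defined and
\begin{equation}\label{self}
\|\M\w\|_{V_k}\le C_1\bigl(\|\w\|_{V_k}^2+\beta(1+\We)P\bigr)\le\delta/2 .
\end{equation}
Since $\dv2\D(\ve)=\Delta\ve$, the fixed points of $\M$ in $\mathcal V_\delta$ correspond exactly to the solutions with $\ve\in\ve_0+\mathcal V_\delta$ and bounded $\bS$. The asserted bound for a fixed point follows from the first inequality in \eqref{self}.

Let $k\ge1$. Take $\w,\w'\in\mathcal V_\delta$ with stresses $\bS,\bS'$ and put $\bar\w=\w-\w'$. Subtracting the two transport equations, we find
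\[
\bS-\bS'=\TT_\ve\Bigl(2\D(\bar\w)+\We\bigl[\nabla\bar\w\,\bS'+\bS'(\nabla\bar\w)^T-(\bar\w\cdot\nabla)\bS'\bigr]\Bigr).
\]
Hence $\|\bS-\bS'\|_{k-1,\alpha;n-1}\le C(1+\We)P^2\|\bar\w\|_{V_{k-1}}$. We apply Corollary \ref{linearized} with index $k-1$ to the differences of the data \eqref{data}. For $C_1$ large enough this gives
\[
\|\M\w-\M\w'\|_{V_{k-1}}\le C_1\bigl(\delta+\beta(1+\We)^2P^2\bigr)\|\bar\w\|_{V_{k-1}}\le\tfrac12\|\bar\w\|_{V_{k-1}} .
\]
The set $\mathcal V_\delta$ is closed in $V_{k-1}$, so $\M$ has exactly one fixed point in it.

Let $k=0$. The set $\mathcal V_\delta$ is convex and compact in $C^1_{loc}(\Ombar)$. If $\w_j\to\w$ in this topology, the corresponding $Y_t$ and $\F_t$ converge pointwise. By \eqref{growth}, \eqref{formula} and dominated convergence, the stresses converge pointwise and boundedly. Every limit point of $\M\w_j$ therefore lies in $\mathcal V_\delta$ and solves \eqref{lin}, and by uniqueness it equals $\M\w$. So $\M$ is continuous, and the Schauder--Tychonoff theorem provides a fixed point.
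\end{proof}

\subsection{The Newtonian flow past a sphere}

For the rest of this section $\BB$ is the unit ball and $\f=\bnul$. We write $r=|\x|$ and let $\vartheta$ be the angle between $\x$ and $\e_1$. Fix a smooth function $h$ with $h=r-1$ for $r\le2$ and $1\le h\le2$ for $r\ge2$, which is constant for $r\ge3$.

\begin{theo}\label{attached}
There is $\Rey_0>0$ such that for $0\le\Rey\le\Rey_0$ there is a nondegenerate Newtonian flow $\ve_0$, axisymmetric without swirl, which satisfies, with some $c>0$,
\begin{gather}
\ve_0\cdot\e_1\ge c\,(h^2+h\sin^2\vartheta)\quad\text{for }r\le2,\qquad\ve_0\cdot\e_1\ge c\quad\text{for }r\ge\tfrac32,\label{p1}\\
x_1\,\ve_0\cdot\nabla h\ge\tfrac12h^2-h^2\sin^2\vartheta\quad\text{for }r\le2 .\label{p2}
\end{gather}
\end{theo}

\begin{proof}
For $\Rey=0$ we have the Stokes flow $\ve_S=\e_1+\uu_S$, with spherical components
\[
v_r=\frac{(r-1)^2(2r+1)}{2r^3}\cos\vartheta,\qquad v_\vartheta=-\frac{(r-1)(4r^2+r+1)}{4r^3}\sin\vartheta .
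\]
Its first component is $v_r\cos\vartheta-v_\vartheta\sin\vartheta$, so \eqref{p1} holds. Moreover $x_1v_r\ge\frac58h^2\cos^2\vartheta$ for $r\le2$, which is stronger than \eqref{p2}.

Let $0<\Rey\le1$. Fix a smooth solenoidal field $\bb$ with bounded support, axisymmetric without swirl, such that $\bb=-\e_1$ on $\de\Om$. We look for $\uu_0=\bb+\w$, where $\w$ solves \eqref{oseen} with $\g=\bnul$ and
\[
\G=\nabla\bb-\Rey\,\bb\otimes\e_1-\Rey(\bb+\w)\otimes(\bb+\w).
\]
Use the norm $\Rey^{1/4}\|\w\|_4+\|\nabla\w\|_2$ on fields with the same symmetry. By Theorem \ref{weak}, the quadratic term is a bilinear map of norm at most $C\Rey^{1/2}$. For small $\Rey$ the contraction principle gives a symmetric Newtonian flow with
\begin{equation}\label{unif}
\Rey^{1/4}\|\uu_0\|_4+\|\nabla\uu_0\|_2\le C,
\end{equation}
where $C$ is independent of $\Rey$. A solution of the homogeneous linearized problem with $|\w|\le Cd^{-2}$ and $|\nabla\w|\le Cd^{-3}$ lies in $L^4$ and solves \eqref{oseen} with $\G=-\Rey(\w\otimes\uu_0+\uu_0\otimes\w)$. Theorem \ref{weak} and \eqref{unif} give $\|\w\|_4\le C\Rey^{1/2}\|\w\|_4$. So $\ve_0$ is nondegenerate for small $\Rey$.

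Let $\bb'$ be any field with the properties of $\bb$. Since $\Delta\uu_S$ is a gradient, $\uu_0-\bb'$ solves \eqref{oseen} with
\[
\G=\nabla(\bb'-\uu_S)-\Rey\,\bb'\otimes\e_1-\Rey\,\uu_0\otimes\uu_0 .
\]
Hence $\limsup_{\Rey\to0}\|\nabla(\uu_0-\uu_S)\|_2\le C\|\nabla(\bb'-\uu_S)\|_2$. The right-hand side can be made arbitrarily small by cutting off the stream function of $\uu_S$ at a large radius. By \eqref{unif} and local regularity, $\|\uu_0\|_{C^3}$ is bounded uniformly in $\Rey$. Interpolation gives
\[
\eta=\|\ve_0-\ve_S\|_{C^2}\to0\qquad\text{as }\Rey\to0 .
\]

The field $\w=\ve_0-\ve_S$ is solenoidal and vanishes on the sphere. Thus $w_r=\de_rw_r=0$ there, and $|w_r|\le C\eta h^2$ for $r\le2$. The component $w_\vartheta$ vanishes on the sphere and on the axis. Integrating $\de_r\de_\vartheta w_\vartheta$, we get $|w_\vartheta|\le C\eta h\sin\vartheta$ for $r\le2$. Therefore $|\w\cdot\e_1|\le C\eta(h^2+h\sin^2\vartheta)$ for $r\le2$, while $|\w|\le\eta$ everywhere. For small $\eta$ the inequalities \eqref{p1} and \eqref{p2} follow from those for $\ve_S$.
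\end{proof}

\subsection{Estimates of the stretching}

The next theorem removes the restriction on the Weissenberg number. The velocity in it need not be symmetric.

\begin{theo}\label{stretch}
Let $\ve_0$ be the flow from Theorem \ref{attached}. There are $C_0,N_0\ge1$ such that the following holds for every $\ep\in(0,\frac12]$. If $\ve\in C^1(\Ombar)$ vanishes on $\de\Om$ and $\|\ve-\ve_0\|_{C^1}\le\ep^2$, then its flow satisfies
\[
|\nabla X_t(\x)|\le C_0\,\ep^{-N_0}e^{C_0\ep t}\qquad\text{for }t\ge0,\ \x\in\Ombar .
\]
\end{theo}

\begin{proof}
Put $\zeta=hr^{-3/2}$. All constants below are independent of $\ep$ and $\ve$.

We first measure tangent vectors in a norm which magnifies the normal direction near the wall. Along a trajectory let $\dot\y=\nabla\ve\,\y$, and set
\[
z=\frac{\nabla h\cdot\y}{h+\ep},\qquad|\y|_\ep=(|\y|^2+z^2)^{1/2}.
\]
Then $|\y|\le|\y|_\ep\le C\ep^{-1}|\y|$ and
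\[
\dot z=\frac{\y\cdot\nabla(\ve\cdot\nabla h)-z\,\ve\cdot\nabla h}{h+\ep}.
\]
The field $\ve_0$ is smooth and solenoidal and vanishes on the sphere. So for $r\le3$ we can write $\ve_0=h\mathbf a$ and $\ve_0\cdot\nabla h=h^2b$ with smooth $\mathbf a$ and $b$. In this region
\begin{align*}
|\nabla\ve_0\,\y|&\le C\bigl(|\nabla h\cdot\y|+h|\y|\bigr)\le C(h+\ep)|\y|_\ep,\\
|\y\cdot\nabla(\ve_0\cdot\nabla h)|+|z\,\ve_0\cdot\nabla h|&\le Ch(h+\ep)|\y|_\ep .
\end{align*}
For $r\ge3$ we have $z=0$ and, by Theorem \ref{newt}, $|\nabla\ve_0|\le Cr^{-3/2}$. The difference $\ve-\ve_0$ adds at most $C\ep|\y|_\ep$ to $|\dot\y|+|\dot z|$. Thus $\frac{\mathrm d}{\mathrm dt}|\y|_\ep\le C(\zeta+\ep)|\y|_\ep$ everywhere, and
\begin{equation}\label{cusp}
|\nabla X_t(\x)|\le\frac C\ep\exp\Bigl(C\ep t+C\int_0^t\zeta(X_{t'}\x)\dd t'\Bigr).
\end{equation}

Next we bound the integral by means of a function which almost increases along the trajectories. Let $\Theta(x_1)=\int_0^{x_1}(1+\xi^2)^{-3/4}\dd\xi$. This function is bounded, and $\Theta'\ge cr^{-3/2}$ in $\Om$. Let $0\le\chi\le1$ be smooth, with $\chi=1$ for $r\le\frac32$ and $\chi=0$ for $r\ge2$. For a constant $K$ define
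\[
\Psi=K|\log\ep|\,\Theta(x_1)+\chi\,x_1\log(h+\ep).
\]
Then
\begin{multline*}
\ve_0\cdot\nabla\Psi=(\ve_0\cdot\e_1)\bigl(K|\log\ep|\,\Theta'+\chi\log(h+\ep)\bigr)\\
+\chi\,\frac{x_1\,\ve_0\cdot\nabla h}{h+\ep}+x_1\log(h+\ep)\,\ve_0\cdot\nabla\chi .
\end{multline*}
For $r\le2$ we have $|\log(h+\ep)|\le|\log\ep|$ and $\Theta'\ge c$. Since $h-\ep\le h^2/(h+\ep)\le h$, the inequalities \eqref{p2} and \eqref{p1} show that the second term is at least
\[
\tfrac12\chi(h-\ep)-\chi h\sin^2\vartheta\ge\tfrac12\chi h-\ep-C\chi\,\ve_0\cdot\e_1 .
\]
The third term is supported in $\frac32\le r\le2$. It is bounded there uniformly in $\ep$, hence by $C\,\ve_0\cdot\e_1$. We fix $K$ so large, independently of $\ep$, that the term with $\Theta'$ absorbs these multiples of $\ve_0\cdot\e_1$ as well as the term with $\chi\log(h+\ep)$. Using \eqref{p1} once more, we obtain
\[
\ve_0\cdot\nabla\Psi\ge(\ve_0\cdot\e_1)\Theta'+\tfrac12\chi h-\ep\ge c\,\zeta-\ep\qquad\text{in }\Ombar .
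\]
Moreover $|\Psi|\le C|\log\ep|$ and $|\nabla\Psi|\le C/\ep$. Hence $\ve\cdot\nabla\Psi\ge c\,\zeta-C\ep$, and integration along a trajectory of $\ve$ gives
\[
\int_0^t\zeta(X_{t'}\x)\dd t'\le C|\log\ep|+C\ep t .
\]
Inserting this into \eqref{cusp} proves the theorem.
\end{proof}

We can now prove Theorem \ref{main}. Take $\ve_0$ from Theorem \ref{attached} and $C_1$ from Theorem \ref{fixed}, and put
\[
\ep=\frac1{2N_kC_0(1+\We)},\qquad\delta=c_1\ep^2 .
\]
Here $c_1\le1/(4C_1)$ is so small that $\|\w\|_{C^1}\le\ep^2$ on $\mathcal V_\delta$; it does not depend on $\We$. By Theorem \ref{stretch}, all $\ve\in\ve_0+\mathcal V_\delta$ satisfy \eqref{growth} with $\Gamma=C_0\ep^{-N_0}$ and $\lambda=C_0\ep$, and we have $2N_k\lambda\We\le1$. These fields are bounded in $C^{k+1,\alpha}$ independently of $\We$. Theorem \ref{transport} (ii) therefore gives the hypothesis of Theorem \ref{fixed} with
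\[
P=C(1+\We)^{(N_0+1)N_k}.
\]
Condition \eqref{small} follows from \eqref{dilute} if $N=2(N_0+1)N_k+4$ and $c$ is small. Theorem \ref{fixed} yields existence, uniqueness and, after decreasing $c$, the estimate \eqref{mainest}. The solution is classical because $k\ge1$, and \eqref{wake} follows from \eqref{mainest} and Theorem \ref{newt}. The problem and the set $\ve_0+\mathcal V_\delta$ are invariant under the orthogonal maps which fix $\e_1$. By uniqueness so is the solution, which means that it is axisymmetric without swirl. \qed

\section{The proof of Theorem \ref{general} and Corollary \ref{stag}}

\subsection{Sufficiency}

Let $\lambda>\Lambda(\ve_0)$ and denote the flow of $\ve_0$ by $X^0_t$. Choose $T>0$ with $\sup|\nabla X^0_T|\le\frac12e^{\lambda T}$. Let $\ve$ vanish on $\de\Om$. Since $\nabla\ve_0$ is bounded and Lipschitz, Gronwall's inequality gives
\[
\sup|\nabla X_T-\nabla X_T^0|\le C_T\|\ve-\ve_0\|_{C^1}\qquad\text{for }\|\ve-\ve_0\|_{C^1}\le1 .
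\]
Hence $\sup|\nabla X_T|\le e^{\lambda T}$ in a $C^1$ neighbourhood of $\ve_0$. By iteration, \eqref{growth} holds in this neighbourhood with a fixed $\Gamma$.

If $2\We\Lambda(\ve_0)<1$, we choose $\lambda>\Lambda(\ve_0)$ and $\alpha>0$ with $(2+6\alpha)\lambda\We<1$. By Theorem \ref{transport} (i), the hypotheses of Theorem \ref{fixed} hold for $k=0$, small $\delta$ and some $P$. Condition \eqref{small} holds for small $\beta$. If $\Lambda(\ve_0)=0$, we take $\lambda=1/(2N_k\We)$ and use Theorem \ref{transport} (ii) instead. This proves part (i).

\subsection{Necessity}

Let $(\ve,\bS)$ be a solution with $|\A|\le M$. Along its trajectories
\[
\dot\A=\nabla\ve\,\A+\A(\nabla\ve)^T+\We^{-1}(\I-\A).
\]
We first recall that $\det\A\ge1$; compare \cite{HL}. By the inequality between the arithmetic and geometric means, $a=(\det\A)^{1/3}$ satisfies
\[
\We\dot a=a\bigl(\tfrac13\operatorname{tr}\A^{-1}-1\bigr)\ge1-a .
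\]
If $a<1$ at some time, then $1-a$ grows exponentially backward in time, which contradicts $a>0$. Therefore $M\geq1$ and $M^{-2}\I\le\A\le M\I$.

Let $\boldsymbol\xi(t)=(\nabla X_t)^{-T}\boldsymbol\xi(0)$, so that $\dot{\boldsymbol\xi}=-(\nabla\ve)^T\boldsymbol\xi$. Then
\[
\We\frac{\mathrm d}{\mathrm dt}(\boldsymbol\xi\cdot\A\boldsymbol\xi)=|\boldsymbol\xi|^2-\boldsymbol\xi\cdot\A\boldsymbol\xi\ge-\Bigl(1-\frac1M\Bigr)\boldsymbol\xi\cdot\A\boldsymbol\xi .
\]
It follows that $|\boldsymbol\xi(0)|^2\le M^3e^{(1-1/M)t/\We}|\boldsymbol\xi(t)|^2$, that is,
\begin{equation}\label{nec}
|\nabla X_t|^2\le M^3e^{(1-1/M)t/\We}\qquad\text{for }t\ge0 .
\end{equation}
We apply this to $\ve_j$. Since $\ve_0$ is Lipschitz and $\ve_j\to\ve_0$ locally uniformly, the flows of $\ve_j$ converge pointwise to $X^0_t$. On every ball contained in $\Om$, \eqref{nec} is a Lipschitz bound, and it passes to the limit. So $X_t^0$ satisfies \eqref{nec}, which proves part (ii). \qed

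\subsection{Stagnation points}

We use a theorem of Schreiber \cite{Sch}. Let a continuous flow $X_t$ on a compact metric space be given, and let $\varphi_t(x)$ be continuous with $\varphi_{t+t'}\le\varphi_t+\varphi_{t'}\circ X_t$. Then
\[
\lim_{t\to\infty}\frac1t\max\varphi_t=\sup_\nu\ \lim_{t\to\infty}\frac1t\int\varphi_t\dd\nu,
\]
where $\nu$ runs over the ergodic invariant probability measures.

We take the flow of $\ve_0$ on $\Ombar\cup\{\infty\}$, with $\infty$ as a fixed point, and $\varphi_t=\log|\nabla X^0_t|$, $\varphi_t(\infty)=0$. Both are continuous, because $\ve_0$ is bounded and $\nabla\ve_0\to\bnul$ at infinity. By Kingman's theorem and Poincar\'e's recurrence theorem, for each $\nu$ the limit on the right equals $\lim\varphi_t(\x)/t$ at some recurrent point $\x$. It remains to compute this exponent at the recurrent points.

At infinity it is zero. At a zero of $\ve_0$ we have $\nabla X_t^0=\exp(t\nabla\ve_0)$, so the exponent is the largest real part of an eigenvalue of $\nabla\ve_0$. This number is also a lower bound for $\Lambda(\ve_0)$. On $\de\Om$ it vanishes, since there $\nabla\ve_0=\mathbf a\otimes\mathbf n$, where $\mathbf n$ is the normal and $\mathbf a\cdot\mathbf n=\dv\ve_0=0$.

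If $\ve_0\cdot\e_1>0$ in $\Om$, then $x_1$ increases strictly along the trajectories in $\Om$, and there are no other recurrent points. If $\ve_0$ is axisymmetric without swirl, every trajectory lies in a meridian plane. By the Poincar\'e--Bendixson theorem, any other recurrent point is periodic, and its orbit avoids the axis. The monodromy matrix of such an orbit fixes the independent vectors $\ve_0(\x)$ and $\e_1\times\x$ and has determinant one. All its eigenvalues are therefore equal to one, and the exponent is zero. This proves Corollary \ref{stag}. \qed

\end{document}
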